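\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Tor{\mathop{\rm Tor}\nolimits}
\def\Mod{\mathop{\rm Mod}\nolimits}
\def\Fin{\mathop{\rm Fin}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\silp{\mathop{\rm silp}\nolimits}
\def\spli{\mathop{\rm spli}\nolimits}
\def\sfli{\mathop{\rm sfli}\nolimits}
\def\ilim{\mathop{\varprojlim}\nolimits}
\def\gap{\vspace{0.2cm}}

\title{\Large \bf Gorenstein Projective Modules over Semiprimary Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt \maketitle

\begin{abstract}
Assume that $\aleph_\omega$ is a strong limit cardinal, as it is under
the generalized continuum hypothesis. We prove that over every
semiprimary ring $R$ the Gorenstein projective modules are exactly the
Gorenstein flat modules, and that every module has a Gorenstein
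projective cover. We also obtain the equality
$\silp R+\silp R^{op}=\spli R+\spli R^{op}$ for the invariants of
Gedrich and Gruenberg. No coherence condition is imposed, and the
cardinality of $R$ is arbitrary. These results follow from a comparison
between the functors Hom and tensor on unbounded complexes over an
algebra of finite global dimension.
\end{abstract}

\vspace{0.5cm}

\centerline{\large \bf 1. Introduction}

\gap

Gorenstein projective modules were defined by Enochs and Jenda [EJ],
and Gorenstein flat modules by Enochs, Jenda and Torrecillas [EJT]. The
first definition asks that an exact complex stay exact under certain
Hom functors, and the second that it stay exact under certain tensor
functors. The two conditions are hard to compare. Gorenstein projective
modules are Gorenstein flat over a right coherent ring whose flat left
modules have finite projective dimension ([H, CFH]). Over any ring,
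\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek [SS] showed that the
projectively coresolved Gorenstein flat modules are Gorenstein
projective and form a special precovering class. For the whole class of
Gorenstein projective modules, precovers over arbitrary rings were
obtained in [C, CS] from large cardinal hypotheses; see also [B].

The same difficulty occurs for the invariants of Gedrich and Gruenberg
[GG]. Here $\silp R$ is the supremum of the injective dimensions of the
projective left modules, and $\spli R$ (resp. $\sfli R$) is that of the
projective (resp. flat) dimensions of the injective left modules. Chen
and Ding [CD] showed that $\silp R$ and $\spli R$ can differ. The
two-sided equality in (3) below was obtained under countability or weak
coherence conditions; see Emmanouil [E], Dai and Zhang [DZ] and the
references there. Thus there are three related problems.

\gap

{\bf Question 1.1.} Let $R$ be a ring.

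(1) Is every Gorenstein projective $R$-module Gorenstein flat?

(2) Does every $R$-module have a Gorenstein projective precover?

(3) (see [DZ]) Is $\silp R+\silp R^{op}=\spli R+\spli R^{op}$?

\gap

A semiprimary ring need not be coherent, and its finitely presented
modules may have arbitrarily large syzygies. So the coherence and
countability criteria above do not cover these rings; the first
criterion does not even cover all left artinian rings. We answer the
three questions affirmatively for all semiprimary rings, under the
hypothesis
$$2^{\aleph_n}<\aleph_\omega\ \ \mbox{for every}\ n<\omega. \eqno{\rm (SL)}$$
This is a consequence of the generalized continuum hypothesis. Hence, if
ZFC is consistent, it cannot produce a semiprimary counterexample to any
of the three. We do not know whether (SL) can be removed, and we do not
settle Question 1.1 for arbitrary rings.

The paper is arranged as follows. Section 2 fixes the notation and
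records the results that we quote.

In Section 3, we coresolve exact functors of small size by products of
derived limits. This controls direct sums of fewer than $\aleph_\omega$
products, each with fewer than $\aleph_\omega$ factors. It is the only
step that uses (SL).

In Section 4, we pass from these small constructions to complexes of
arbitrary size, by a descent through the cardinals $\aleph_p$. We write
$W^+=\Hom_{\mathbb Z}(W,\mathbb Q/\mathbb Z)$. The result is the
following

\gap

{\bf Theorem 1.2.} {\it Assume {\rm (SL)}. Let $A$ be an algebra over a
commutative artinian ring, of left global dimension at most $d$, where
$d\geq 1$. Let $Y$ be a complex of projective left $A$-modules, $W$ a
left $A$-module and $n$ an integer. If
$$H^i\Hom_A(Y,W^{(J)})=0\ \ \mbox{for all}\ i>n\ \mbox{and all sets}\ J,$$
then $H_i(W^+\otimes_AY)=0$ for all $i>n+3d$.}

\gap

In Section 5, we realize a semiprimary ring as a corner of an algebra of
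finite global dimension, following Auslander [A], and deduce

\gap

{\bf Theorem 1.3.} {\it Assume {\rm (SL)}, and let $R$ be a semiprimary
ring. Then

(1) A left $R$-module is Gorenstein projective if and only if it is
Gorenstein flat.

(2) The Gorenstein projective left $R$-modules form the left class of a
complete hereditary cotorsion pair, and every left $R$-module has a
Gorenstein projective cover.

(3) If $\silp R<\infty$, then $\spli R^{op}<\infty$. Moreover,
$$\silp R+\silp R^{op}=\spli R+\spli R^{op}.$$}

The argument also applies to nilpotent extensions of algebras of finite
global dimension (Theorem 5.2).

\vspace{0.5cm}

\centerline{\large \bf 2. Preliminaries}

\gap

Modules are left modules unless stated otherwise. We write $\Fin X$ for
the directed set of finite subsets of a set $X$.

A commutative artinian ring is a finite product of local rings, and each
of these is an algebra over $\mathbb Q$ or over some $\mathbb Z/p^r$. So
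it suffices to prove Theorem 1.2 in the following setting, which is
fixed until the end of Section 4. The ring $k$ is $\mathbb Q$ or
$\mathbb Z/p^r$, and $\bar k$ is its residue field. The $k$-algebra $A$
has left global dimension at most $d$, with $d\geq 1$, and $Y$ is a
complex of projective $A$-modules. Note that every non-zero $k$-module
contains a copy of $\bar k$.

Since $A$ has finite global dimension, $Y$ is homotopically projective.
Thus for a complex $B$ of $A$-modules, the groups
$H^i(Y,B)=H^i\Hom_A(Y,B)$ are morphism groups in the derived category
$D(A)$. Put
$$h(B)=\sup\{i\mid H^i(Y,B)\neq 0\}.$$

{\bf Definition 2.1.} An $A$-module $W$ is called {\it $n$-bounded} if
$h(W^{(J)})\leq n$ for every set $J$.

\gap

{\bf Lemma 2.2.} {\it (1) The condition $h(B)\leq n$ is preserved by
products, direct summands and isomorphisms in $D(A)$.

(2) Let $B$ be a bounded complex all of whose terms satisfy $h\leq n$.
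If $B$ lies in homological degrees $\geq -t$, then $h(B)\leq n+t$.

(3) If a complex has homology only in two degrees, and these differ by
$d$, then it is isomorphic in $D(A)$ to the direct sum of its shifted
homology modules.}

\gap

{\it Proof.} The assertion (1) is clear, and (2) follows by induction on
the number of terms. In (3), the connecting morphism of the truncation
triangle belongs to a group $\Ext_A^{d+1}$, which is zero.
\hfill$\square$

\gap

We use the theorem of Goblot and Mitchell on derived limits.

\gap

{\bf Lemma 2.3.} ([G, M]) {\it Let $\mathcal P$ be a directed set of
cofinality $\aleph_m$, with $m<\omega$. Then $\ilim^i=0$ for $i>m+1$ on
inverse systems of abelian groups over $\mathcal P$. Over every non-zero
ring there is an inverse system of modules with $\ilim^{m+1}\neq 0$.}

\gap

In particular, $\ilim^{m+1}$ is right exact. Derived limits are computed
by the standard complex, whose $q$-cochains assign an element of
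$N_{\sigma_0}$ to each chain $\sigma_0\leq\cdots\leq\sigma_q$.

Let $R$ be a ring. A module is {\it Gorenstein projective} if it is a
cycle of an exact complex $Y$ of projectives such that $\Hom_R(Y,P)$ is
exact for all projective $P$. It is {\it Gorenstein flat} if it is a
cycle of an exact complex $Y$ of flat modules such that $E\otimes_RY$ is
exact for all injective right modules $E$. If the latter complex can be
chosen to consist of projectives, the module is {\it projectively
coresolved Gorenstein flat}, or {\it PGF}.

\gap

{\bf Lemma 2.4.} ([SS, Section 4]) {\it Over any ring, the PGF modules
are Gorenstein projective and form the left class of a complete
hereditary cotorsion pair, and every module has a Gorenstein flat
cover.}

\vspace{0.5cm}

\centerline{\large \bf 3. Coresolutions of small exact functors}

\gap

Let $X$ be a set and $G=(G_\tau)_{\tau\in\Fin X}$ a family of
$k$-modules. Define an inverse system $\langle G\rangle$ over $\Fin X$
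by
$$\langle G\rangle_\sigma=\bigoplus_{\tau\supseteq\sigma}G_\tau,$$
with the inclusions as transition maps. A single module is regarded as a
constant family. The proof of the next lemma uses a device familiar from
the cohomology of uncountable locally finite groups (cf. [Ho]): a small
set of values cannot involve every element of $X$.

\gap

{\bf Lemma 3.1.} {\it If $|X|=\aleph_m$, then
$\ilim^i\langle G\rangle=0$ for all $i\neq m+1$.}

\gap

{\it Proof.} By Lemma 2.3 we only need to treat $i\leq m$. We use
induction on $m$. For $m=0$, the limit is
$\bigcap_\sigma\langle G\rangle_\sigma=0$.

Let $m\geq 1$ and $X=\omega_m$. For $\omega_{m-1}\leq\alpha<\omega_m$,
the restriction of $\langle G\rangle$ to $\Fin\alpha$ is again of this
form, as one sees by grouping the summands according to
$\tau\cap\alpha$. Denote its derived limits by $H^q(\alpha)$. By
induction they vanish for $q<m$.

The standard complexes for the sets $\Fin\alpha$ form a continuous
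well-ordered inverse system with surjective maps, whose limit is the
standard complex for $\Fin X$. So there is a first quadrant spectral
sequence
$$\ilim^p_\alpha H^q(\alpha)\Longrightarrow \ilim^{p+q}\langle G\rangle.$$
It gives the assertion for $i<m$, and shows that
$\ilim^m\langle G\rangle=\ilim_\alpha H^m(\alpha)$.

Let $c$ be an $m$-cocycle on $\Fin X$, and let $c_\alpha$ be its
restriction to $\Fin\alpha$. The values of $c_\alpha$ involve at most
$\aleph_{m-1}$ summands $G_\tau$. Choose $j\in X\setminus\alpha$ which
lies in none of these sets $\tau$. Since
$\sigma\subseteq\sigma\cup\{j\}$, the prism homotopy shows that
$c_\alpha$ is cohomologous to
$$c':(\sigma_0,\dots,\sigma_m)\longmapsto
c(\sigma_0\cup\{j\},\dots,\sigma_m\cup\{j\}).$$
The projection onto the summands with $j\notin\tau$ is an endomorphism
of the restricted system. It fixes $c_\alpha$ and annihilates $c'$. Thus
$c_\alpha$ is a coboundary for every $\alpha$, and so is $c$.
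\hfill$\square$

\gap

For a $k$-module $M$, put
$$C_m(M)=\ilim^{m+1}\langle M^{(\omega_m)}\rangle,$$
the derived limit being taken over $\Fin\omega_m$. If $F$ is an additive
endofunctor of $\Mod k$ and $W$ is an $A$-module, then $F(W)$ is an
$A$-module, and natural transformations induce $A$-linear maps.

\gap

{\bf Lemma 3.2.} {\it (1) The functor $C_m$ is exact, and
$C_m(\bar k)\neq 0$.

(2) If $W$ is an $n$-bounded $A$-module, then $h(C_m(W))\leq n$.}

\gap

{\it Proof.} (1) Exactness follows from Lemma 3.1. By Lemma 2.3 there is
a system $N$ of $\bar k$-spaces with a non-trivial $(m+1)$-cocycle.
Replacing $N$ by the subsystem generated by the values of this cocycle,
we may assume that $\dim N_\tau\leq\aleph_m$ for all $\tau$. Surjections
$\bar k^{(\omega_m)}\to N_\tau$ then give an epimorphism
$\langle\bar k^{(\omega_m)}\rangle\to N$. Now use the right exactness of
$\ilim^{m+1}$.

(2) By Lemma 2.3, the constant system $k$ has a projective resolution of
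length $m+1$ in the category of inverse systems of $k$-modules. Apply
$\Hom(-,\langle W^{(\omega_m)}\rangle)$ to it. By Lemma 3.1 we get a
finite resolution of the $A$-module $C_m(W)$. Its terms are direct
summands of products of modules $W^{(J)}$. So Lemma 2.2 applies.
\hfill$\square$

\gap

{\bf Definition 3.3.} Let $\theta$ be an infinite cardinal. A $k$-linear
endofunctor $F$ of $\Mod k$ is {\it $\theta$-small} if it preserves
$\theta^+$-directed colimits and $|F(M)|\leq 2^\theta$ whenever
$|M|\leq\theta$. It is {\it small} if it is $\theta$-small for some
$\theta<\aleph_\omega$.

\gap

The functor $M\mapsto (M^I)^{(J)}$ is exact and $\theta$-small if
$|I|,|J|\leq\theta$. The functor $C_m^I$ is exact and $\aleph_m$-small
if $|I|\leq\aleph_m$, because the standard complex involves only
products of $\aleph_m$ factors.

\gap

{\bf Proposition 3.4.} {\it Assume {\rm (SL)}. For every small exact
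functor $F$, there is an exact sequence of functors
$$0\to F\to C_m^I\to F'\to 0$$
with $m<\omega$ and $F'$ small and exact.}

\gap

{\it Proof.} Let $F$ be $\theta$-small with $\theta<\aleph_\omega$. By
(SL) we have $2^\theta=\aleph_m$ for some $m<\omega$.

Restrict $F$ to a skeleton of the modules of cardinality at most
$\theta$. Since $F$ is left exact, it is there a filtered colimit of
representable functors, over a category with at most $\aleph_m$
morphisms. This category may be replaced by a directed set of
cardinality at most $\aleph_m$ (by the construction in [AR, Theorem
1.5]). Thus
$$F\cong\varinjlim\Hom_k(P_i,-)\ \ \mbox{with}\ |P_i|\leq\theta.$$
This holds on all of $\Mod k$, since both sides preserve
$\theta^+$-directed colimits.

Let $|M|\leq\theta$ and $0\neq x\in F(M)$. We claim that some natural
transformation $F\to C_m$ does not annihilate $x$. There is a monotone
cofinal map from $\Fin\omega_m$ to any final segment of the index set.
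So we may assume that the $P_\sigma$ are indexed by $\Fin\omega_m$, and
that $x$ is represented by compatible maps $\xi_\sigma:P_\sigma\to M$.
All of them are non-zero. Choose $p_\tau\in P_\tau$ such that
$g_\tau=\xi_\tau(p_\tau)$ generates a copy of $\bar k$.

Put $V=k^{(\omega_m)}$. Sending $v$ in the summand with index $\tau$ to
$v\otimes(\mbox{image of }p_\tau)$ defines a morphism of inverse systems
$$\langle V\rangle_\sigma\longrightarrow
\langle V\rangle_\sigma\otimes_kP_\sigma.$$
For fixed $\sigma_0$, follow it by $P_\sigma\to P_{\sigma_0}$ on the
cofinal set of all $\sigma\supseteq\sigma_0$. We get maps
$\ilim^{m+1}\langle V\rangle\to C_m(P_{\sigma_0})$, which are compatible
as $\sigma_0$ varies. So each $c\in\ilim^{m+1}\langle V\rangle$ gives an
element of $\ilim_\sigma C_m(P_\sigma)$, that is, a natural
transformation $F\to C_m$. Its value at $x$ is the image of $c$ under
the map induced by
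$$\langle V\rangle\longrightarrow\langle V\otimes_k\bar k\rangle
\longrightarrow\langle V\otimes_kM\rangle,$$
where the second arrow sends $v\otimes 1$ in the summand $\tau$ to
$v\otimes g_\tau$.

The first arrow is onto, so it is onto on $\ilim^{m+1}$. The second is
injective with cokernel of the form $\langle G\rangle$, so it is
injective on $\ilim^{m+1}$ by Lemma 3.1. The middle term has
$\ilim^{m+1}=C_m(\bar k)\neq 0$. The claim follows.

There are at most $\aleph_m$ pairs $(M,x)$ up to isomorphism. Choosing
one transformation for each gives $F\to C_m^I$ with $|I|\leq\aleph_m$,
injective on modules of cardinality at most $\theta$. For arbitrary $M$,
each element of $F(M)$ comes from a submodule of that size, and $C_m^I$
preserves monomorphisms. So $F\to C_m^I$ is injective on all modules.
Its cokernel is exact by the snake lemma, and it is $\aleph_m$-small.
\hfill$\square$

\gap

The following is the form in which we use this section.

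\gap

{\bf Theorem 3.5.} {\it Assume {\rm (SL)}. If $W$ is an $n$-bounded
$A$-module and $F$ is a small exact functor, then $h(F(W))\leq n+d$.}

\gap

{\it Proof.} Apply Proposition 3.4 $d+1$ times and evaluate at $W$. We
get an exact sequence of $A$-modules
$$0\to F(W)\to B^0\to\cdots\to B^d\to Z\to 0,$$
with $h(B^q)\leq n$ for all $q$ by Lemma 3.2(2). By Lemma 2.2(3), $F(W)$
is a direct summand of the complex $B^0\to\cdots\to B^d$ in $D(A)$. The
assertion follows from Lemma 2.2(1) and (2). \hfill$\square$

\vspace{0.5cm}

\centerline{\large \bf 4. From Hom functors to tensor functors}

\gap

In this section we prove Theorem 1.2. After a shift, it suffices to
derive a contradiction from the following assumptions:
$$\mbox{$W$ is $n$-bounded},\qquad n<-3d,\qquad H_0(W^+\otimes_AY)\neq 0.$$
Adding contractible complexes, we may assume that $Y_0$ and $Y_1$ are
free. Let $\Omega$ be a basis of $Y_1$, with a linear order, and let
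$\partial$ be the differential of $Y$.

\gap

{\bf Lemma 4.1.} {\it There are a complex $X$ of finitely generated free
modules in homological degrees $-d,\dots,0$, a chain map $X\to Y$, and a
cycle $z\in W^+\otimes_AX_0$ whose image in $H_0(W^+\otimes_AY)$ is
non-zero.}

\gap

{\it Proof.} Let $Y'$ be a free resolution, in degrees $\geq -d$, of the
truncation $\tau_{\geq -d}Y$. The cone of $Y'\to Y$ has homology only in
degrees $<-d$, and $W^+$ has flat dimension at most $d$. So
$H_0(W^+\otimes_AY')\to H_0(W^+\otimes_AY)$ is onto. A cycle in
$W^+\otimes_AY'_0$ is supported on a finitely generated free subcomplex
in degrees $\leq 0$. \hfill$\square$

\gap

Fix $X$ and $z$. For $u\in\Hom_A(X_0,W)$, let
$z(u)\in\mathbb Q/\mathbb Z$ be given by the evaluation pairing. Since
$z$ is a cycle, $z(u)=0$ if $u$ is a coboundary. A map defined on $Y$
will be restricted to $X$ without change of notation.

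For every $s\in\Fin\Omega$ there is a map $u_s:Y_0\to W$ such that
$$u_s(\partial j)=0\ \ \mbox{for all}\ j\in s,\qquad\mbox{and}\qquad
z(u_s)\neq 0. \eqno{(4.1)}$$
Indeed, let $L$ be a finitely generated free summand of $Y_0$ containing
$\partial s$ and the image of $X_0$. Then
$W^+\otimes_AL=\Hom_A(L,W)^+$. The image of $z$ in this group does not
come from $W^+\otimes_AA^{(s)}=\Hom_A(A^{(s)},W)^+$. So it does not
vanish on the kernel of $\Hom_A(L,W)\to\Hom_A(A^{(s)},W)$. Extend a
suitable element of this kernel to $Y_0$.

We now assemble the $u_s$ into one chain map. For $s\in\Fin\Omega$, let
$K(s)$ be the complex with
$$K(s)_q=\bigoplus_{\tau\subseteq\Omega\setminus s,\ |\tau|=q}W
\qquad(0\leq q\leq d),$$
with the simplicial differential and no other terms. Thus $K(s)_0=W$ is
the summand with $\tau=\emptyset$. The {\it support} of an element of
$K(s)$ is the union of the sets $\tau$ at which it has a non-zero
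component. It is a finite set disjoint from $s$, and the differential
does not enlarge it. The support of a family of elements, or of a map,
is the union of the supports of its values.

Let $K\subseteq\prod_{s\in\Fin\Omega}K(s)$ be the subcomplex of families
with finite support. For a map $f$ into such a product, write $f(s)$ for
its component in $K(s)$.

\gap

{\bf Lemma 4.2.} {\it There are a chain map $v:Y\to K$ and a finite set
$\rho\subseteq\Omega$ with the following property. For every finite
$s\supseteq\rho$, the restriction of $v(s)$ to $X$ takes its values in
$K(s)_0=W$, and $z(v(s))\neq 0$.}

\gap

{\it Proof.} The subcomplex of $K$ supported in a finite set $\rho'$ is
the product, over $s$, of the truncated augmented chain complexes of the
simplices on $\rho'\setminus s$. Passing to the union over $\rho'$, we
see that $K$ has homology only in degrees $0$ and $d$. Moreover,
$H_0(K)$ is the reduced power $\widetilde W$ of $W$, in which two
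families are identified if they agree at all $s$ containing some finite
set.

By (4.1), the family $(u_s)$ defines a chain map $u:Y\to\widetilde W$.
By Lemma 2.2(3), $K\to\widetilde W$ has a section in $D(A)$. So there is
a chain map $v:Y\to K$ whose composite with $K\to\widetilde W$ is
homotopic to $u$.

Since $X$ is finitely generated and free, $v|_X$ has finite support, and
the homotopy on $X$ lifts to $W^{\Fin\Omega}$. Hence for all
sufficiently large $s$, the map $v(s)|_X$ has empty support and is
cohomologous to $u_s|_X$. Now apply (4.1). \hfill$\square$

\gap

The complex $K$ is too large for Theorem 3.5. We approximate it by
complexes in which finiteness of supports is required only inside a
small set. For $a\subseteq\Omega$, put
$$K^a=\Big\{c\in\prod_{s\in\Fin a}K(s)\ \Big|\ a\cap\supp c\
\mbox{is finite}\Big\}.$$
There are restriction maps $K\to K^a\to K^{a'}$ for $a'\subseteq a$. The
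support of a map $X\to K^a$, of any degree, has cardinality at most
$|a|+\aleph_0$ and meets $a$ in a finite set.

\gap

{\bf Lemma 4.3.} {\it If $|a|<\aleph_\omega$, then $H^i(Y,K^a)=0$ for
all $i\geq -2d$.}

\gap

{\it Proof.} Grouping the sets $\tau$ according to $\sigma=\tau\cap a$,
we have
$$K^a_q=\bigoplus_{\sigma\in\Fin a}\ \prod_{s\in\Fin a}W^{(T_{\sigma,s})},$$
where $T_{\sigma,s}$ consists of the $q$-element sets $\tau$ with
$\tau\cap a=\sigma$ and $\tau\cap s=\emptyset$. This is a direct summand
of $F(W^{(\Fin\Omega)})$, where $F(M)=(M^{\Fin a})^{(\Fin a)}$. The
functor $F$ is small and exact, and $W^{(\Fin\Omega)}$ is $n$-bounded.
By Theorem 3.5 and Lemma 2.2, we get $h(K^a)\leq n+d<-2d$.
\hfill$\square$

\gap

Let $(a_\alpha)$ be an increasing well-ordered chain of subsets of
$\Omega$. A {\it $q$-cochain} assigns to each
$\alpha_0<\cdots<\alpha_q$ an element of $\Hom_A(X,K^{a_{\alpha_0}})$.
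Write $\delta$ for the alternating sum of the face maps, using
restriction in the first face, and $D$ for the differential of the Hom
complex. These two operators commute.

\gap

{\bf Definition 4.4.} A {\it null-homotopy of length $p$} consists of an
increasing chain $(a_\alpha)_{\alpha<\omega_{p+1}}$ with
$\rho\subseteq a_\alpha$ and $|a_\alpha|\leq\aleph_p$, together with
$q$-cochains $t^q$ of cohomological degree $-q-1$ for $0\leq q\leq p$,
such that
$$Dt^0=v,\qquad Dt^q=\delta t^{q-1}\ \ (1\leq q\leq p),\qquad
\delta t^p=0,$$
and all values of all $t^q$ have support in $\bigcup_\alpha a_\alpha$.

\gap

{\bf Lemma 4.5.} {\it There is a null-homotopy of length $2d-1$.}

\gap

{\it Proof.} By recursion on $\alpha<\omega_{2d}$, we construct the sets
$a_\alpha$ and cochains $t^0,\dots,t^{2d}$ which are defined on all of
$Y$ and satisfy $Dt^0=v$ and $Dt^q=\delta t^{q-1}$.

At stage $\alpha$, let $a_\alpha$ be the union of $\rho$, the earlier
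sets, and the supports of the restrictions to $X$ of all values already
defined. Then $|a_\alpha|\leq\aleph_{2d-1}$. Define $t^q$ on the tuples
ending in $\alpha$ by induction on $q$. The required value of $Dt^q$ is
a cocycle of degree $-q\geq -2d$, so it is a coboundary by Lemma 4.3.

Finally restrict to $X$. Since $X$ lies in degrees $\geq -d$ and $K^a$
in degrees $\leq d$, the restriction of $t^{2d}$ is zero. Hence
$\delta t^{2d-1}=0$ on $X$. \hfill$\square$

\gap

Given a null-homotopy of length $p$, call $\gamma<\omega_{p+1}$
{\it closed} if all values on tuples below $\gamma$ have support in
$$a_{<\gamma}=\bigcup_{\alpha<\gamma}a_\alpha.$$
Each support has cardinality at most $\aleph_p$, so it lies in a single
$a_\alpha$. Therefore the closed limit ordinals form a closed unbounded
subset of $\omega_{p+1}$. The next step is modelled on the descent in
the proof of Mitchell's theorem [M].

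\gap

{\bf Lemma 4.6.} {\it If there is a null-homotopy of length $p\geq 1$,
then there is one of length $p-1$.}

\gap

{\it Proof.} Choose a closed $\gamma$ of cofinality $\omega_p$. Let
$\pi$ be the projection onto the summands with
$\tau\subseteq a_{<\gamma}$. It acts on each term of each $K^a$ and
commutes with restrictions; we do not need it to be a chain map. On
tuples below $\gamma$, define
$$g(\alpha_0,\dots,\alpha_{p-1})=(-1)^p\,
\pi\,t^p(\alpha_0,\dots,\alpha_{p-1},\gamma).$$
Evaluate $\delta t^p=0$ at $(\alpha_0,\dots,\alpha_p,\gamma)$ and apply
$\pi$. Since $\pi t^p=t^p$ below $\gamma$, we obtain $\delta g=t^p$
there.

Replace $t^{p-1}$ by $t^{p-1}-Dg$. This does not change $Dt^{p-1}$, and
$$\delta(t^{p-1}-Dg)=Dt^p-D\delta g=0.$$
So $t^0,\dots,t^{p-1}$ now satisfy the equations for length $p-1$ on the
chain $(a_\alpha)_{\alpha<\gamma}$, with all supports in $a_{<\gamma}$.

It remains to shrink the chain. By recursion on $\xi<\omega_p$, we
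choose strictly increasing $\alpha_\xi<\gamma$ and increasing sets
$b_\xi\subseteq a_{\alpha_\xi}$ with $|b_\xi|\leq\aleph_{p-1}$. The new
cochains are
$$t^q(\alpha_{\xi_0},\dots,\alpha_{\xi_q})\ \ \mbox{restricted to}\
K^{b_{\xi_0}}\qquad(q\leq p-1).$$
At stage $\xi$, let $b_\xi$ be the union of $\rho$, the earlier sets,
and the supports of the new values on tuples below $\xi$. Each of these
supports has cardinality at most $\aleph_{p-1}$. So $b_\xi$ is a subset
of $a_{<\gamma}$ of cardinality at most $\aleph_{p-1}$. Since $\gamma$
has cofinality $\omega_p$, a suitable $\alpha_\xi$ exists. The result is
a null-homotopy of length $p-1$. \hfill$\square$

\gap

{\it Proof of Theorem 1.2.} By Lemmas 4.5 and 4.6, there is a
null-homotopy of length $0$. It consists of maps
$t_\alpha:X\to K^{a_\alpha}$ for $\alpha<\omega_1$, compatible under
restriction, with $Dt_\alpha=v$. Choose a closed limit ordinal $\gamma$,
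and put
$$s=\rho\cup(a_{<\gamma}\cap\supp t_\gamma).$$
This set is finite by the definition of $K^{a_\gamma}$. So
$s\subseteq a_\alpha$ for some $\alpha<\gamma$, and
$t_\gamma(s)=t_\alpha(s)$.

As $\gamma$ is closed, the support of $t_\gamma(s)$ lies in
$a_{<\gamma}$. It therefore lies in $s$. But every support in $K(s)$ is
disjoint from $s$. Thus $t_\gamma(s)$ takes its values in $K(s)_0=W$,
and $v(s)|_X=Dt_\gamma(s)$ is a coboundary in $\Hom_A(X,W)$. It follows
that $z(v(s))=0$, contrary to Lemma 4.2. \hfill$\square$

\vspace{0.5cm}

\centerline{\large \bf 5. Gorenstein projective modules and the
invariants silp and spli}

\gap

The following construction goes back to Auslander [A]; this form of it
is used by Kuznetsov and Lunts [KL]. We include the proof, since we
impose no finiteness conditions.

\gap

{\bf Lemma 5.1.} {\it Let $N$ be a nilpotent ideal of a ring $R$ such
that $S=R/N$ has finite left global dimension. Then $R\cong eAe$, where
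$e$ is an idempotent in a ring $A$ of finite left global dimension. If
$R$ is an algebra over a commutative ring, then so is $A$.}

\gap

{\it Proof.} Put $N^q=R$ for $q\leq 0$. For $t\geq 1$, let $A_t$ be the
ring of matrices whose $(j,i)$-entry lies in $N^{j-i}/N^{t-i}$, where
$0\leq i,j<t$. Its corner at $0$ is $R/N^t$, which is $R$ for large $t$.
Let $g$ be the left global dimension of $S=A_1$. We show by induction
that $A=A_t$ has finite left global dimension.

Let $t\geq 2$, and let $f$ be the diagonal idempotent with index $t-1$.
Then $fAf=S$ and $Af$ is a free right $S$-module. Hence every $A$-module
$Af\otimes_SL$ has projective dimension at most $g$. Inspection of the
entries gives $Af\otimes_SfA\cong AfA$ and $A/AfA\cong A_{t-1}$. So
$A_{t-1}$ has projective dimension at most $g+1$ over $A$. By induction,
the $A_{t-1}$-modules have bounded projective dimension over $A$.
Finally, for every $A$-module $M$, the kernel and cokernel of
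$Af\otimes_SfM\to M$ are $A_{t-1}$-modules. \hfill$\square$

\gap

{\bf Theorem 5.2.} {\it Assume {\rm (SL)}. Let $R$ be an algebra over a
commutative artinian ring, with a nilpotent ideal $N$ such that $R/N$
has finite left global dimension. Then

(1) The Gorenstein projective $R$-modules are exactly the PGF modules.
In particular, they are Gorenstein flat and form a special precovering
class.

(2) If $\silp R<\infty$, then $\sfli R^{op}<\infty$.}

\gap

{\it Proof.} Write $R=eAe$ as in Lemma 5.1, where $A$ has left global
dimension at most $d$, with $d\geq 1$. Let $Y$ be a complex of
projective $R$-modules and $I$ a set. Then $Ae\otimes_RY$ is a complex
of projective $A$-modules. For $W=(Ae)^{(I)}$ we have
$$\Hom_A(Ae\otimes_RY,W^{(J)})\cong\Hom_R(Y,R^{(I\times J)}),\qquad
W^+\otimes_A(Ae\otimes_RY)\cong (R^+)^I\otimes_RY.$$
Every injective right $R$-module is a direct summand of some $(R^+)^I$.
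So Theorem 1.2 gives the following implication:
\begin{quote}
if $H^i\Hom_R(Y,P)=0$ for all $i>n$ and all projective $P$, then
$H_i(E\otimes_RY)=0$ for all $i>n+3d$ and all injective right modules
$E$.
\end{quote}

(1) If $Y$ is a complex as in the definition of a Gorenstein projective
module, the hypothesis holds for every $n$. So $E\otimes_RY$ is exact,
and the cycles of $Y$ are PGF. The remaining assertions follow from
Lemma 2.4.

(2) Take $n=\silp R$, and let $Y$ be a projective resolution of an
arbitrary module $M$. Then $\Tor^R_i(E,M)=0$ for $i>n+3d$.
\hfill$\square$

\gap

{\it Proof of Theorem 1.3.} We first check that Theorem 5.2 applies to
$R$ and $R^{op}$, with $N$ the Jacobson radical. Only finitely many
primes $p$ are non-units in $R/N$, and hence in $R$. For each of them,
the descending chain condition on principal ideals gives
$p^rR=p^{2r}R$ for some $r$. So $p^rR$ is generated by a central
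idempotent. It follows that $R$ is a finite product of algebras over
$\mathbb Q$ or over rings $\mathbb Z/p^r$, as required.

Since $R$ is perfect on both sides, flat modules on either side are
projective. Thus the Gorenstein flat modules are the PGF modules. The
assertions (1) and (2) follow from Theorem 5.2(1) and Lemma 2.4.

For the same reason $\sfli R^{op}=\spli R^{op}$, so the first part of
(3) is Theorem 5.2(2). Applying it on both sides, we see that if
$\silp R$ and $\silp R^{op}$ are finite, then so are $\spli R$ and
$\spli R^{op}$. The converse holds for every ring, by a theorem of
Dalezios and Emmanouil [DE]. So the two sums in (3) are finite or
infinite together. When the invariants $\silp$ and $\spli$ of a ring are
both finite, they are equal ([GG]). This gives the equality.
\hfill$\square$

\gap

{\bf Corollary 5.3.} {\it Assume {\rm (SL)}. If $R$ is a semiprimary
ring isomorphic to its opposite, then $\silp R=\spli R$.}

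\gap

{\it Remark 5.4.} For a fixed $d$, the proof uses only finitely many
instances of (SL). Lemma 4.3 is needed for sets of cardinality at most
$\aleph_{2d-1}$, and Proposition 3.4 is then applied $d+1$ times. So it
is enough that the $(d+1)$-fold iterated power set of $\omega_{2d-1}$
have cardinality less than $\aleph_\omega$.

\vspace{0.5cm}

\end{document}
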